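\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mob}{\mbox{\rm M\"ob}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Teichm\"uller spaces with arbitrary decay]
{Teichm\"uller spaces of circle homeomorphisms with arbitrary decay of complex dilatation}
\author{Claude}
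\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Teichm\"uller space $T^\omega$ of Beltrami coefficients bounded by a multiple of $\omega(1-|z|)$, where $\omega$ is any positive non-decreasing function tending to $0$ at $0$. We determine its Bers embedding and show that it is a complex Banach manifold. It consists of diffeomorphisms exactly when $\omega$ satisfies the Dini condition, and then the logarithmic derivative identifies it real-analytically with a Banach space. It is M\"obius invariant exactly when $\omega$ is doubling. In particular, the theory known for $C^{1+\alpha}$-diffeomorphisms with $0<\alpha\le 1$ extends to all $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a homeomorphism of the unit circle $\Sc$ can be measured by the speed at which the complex dilatation of a quasiconformal extension to the unit disk $\D$ vanishes at the boundary. This point of view goes back to Carleson \cite{Car}. Each speed singles out a subspace of the universal Teichm\"uller space $T=\Mob(\Sc)\backslash\QS$. One then asks which homeomorphisms it contains, what its image under the Bers embedding $\beta$ is, and whether it is a complex manifold.

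For the speed $(1-|z|)^\alpha$ with $0<\alpha<1$, Matsuzaki \cite{M1} answered these questions, following work of Dyn$'$kin \cite{Dy2} and Anderson, Cant\'on, and Fern\'andez \cite{ACF}. The homeomorphisms are the $C^{1+\alpha}$-diffeomorphisms, and the Bers projection $\Phi$ is a holomorphic split submersion onto a domain in a weighted space of quadratic differentials. The case $\alpha=1$, which gives the Zygmund class, is due to Tang and Wu \cite{TW} and Matsuzaki \cite{M2,M3}. The recent paper \cite{M4} identifies that space real-analytically with a Banach space and estimates the Schwarzian derivative for $\alpha<2$. Jiang \cite{J} studied general moduli of continuity and gave a complex structure to the union of the H\"older classes. Dyn$'$kin \cite{Dy1,Dy2} has estimates for general dilatations and describes higher smoothness by pseudoanalytic extension. To our knowledge, however, the complex structure for a prescribed speed has been constructed only for powers with $\alpha\le1$.

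In this paper, we treat all speeds. A \emph{gauge} is a non-decreasing function $\omega:(0,1]\to(0,\infty)$ with $\omega(t)\to0$ as $t\to0$. No continuity or growth condition is imposed. Let $L^\omega$ be the Banach space of measurable functions on $\D$ with
\[
\|\lambda\|_\omega=\esssup_{z\in\D}\frac{|\lambda(z)|}{\omega(1-|z|)}<\infty .
\]
We set $\Bel^\omega=\Bel(\D)\cap L^\omega$ and $T^\omega=\pi(\Bel^\omega)$, where $\pi$ is the Teichm\"uller projection, and give $T^\omega$ the quotient topology. The derivative of $\Phi$ at the origin is
\begin{equation}\label{d0}
d_0\Phi(\lambda)(z)=-\frac6\pi\int_\D\frac{\lambda(\zeta)}{(\zeta-z)^4}\,dA(\zeta)\qquad(|z|>1).
\end{equation}
Our model space is $B^\omega=d_0\Phi(L^\omega)$ with the quotient norm. In Section \ref{s3}, we show that this linearization always describes the nonlinear problem exactly.

\begin{theorem}\label{A}
For every gauge $\omega$, we have $\Phi(\Bel^\omega)=\beta(T)\cap B^\omega$, and this is a domain in $B^\omega$. The map $\Phi:\Bel^\omega\to B^\omega$ is holomorphic and open, and its derivative is surjective at every point. Hence $\beta$ is a homeomorphism of $T^\omega$ onto this domain, and $T^\omega$ is a complex Banach manifold.
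\end{theorem}

We call $\omega$ a \emph{Dini gauge} if $\int_0^1\omega(t)\,dt/t<\infty$. For a $C^1$-diffeomorphism $g$ of $\Sc$, let $\widetilde g$ be its lift under $x\mapsto e^{ix}$, and let $u_g=\log\widetilde g'$. For a $2\pi$-periodic function $u$ with Fourier coefficients $\hat u(n)$, we put
\[
Du(z)=\frac{d^2}{dz^2}\sum_{n\ge2}\hat u(-n)z^{-n}\qquad(|z|>1).
\]
We say that $g$ is \emph{normalized} if it fixes $1$, $i$, and $-1$. After preparations in Section \ref{s4}, we prove the following in Section \ref{s5}.

\begin{theorem}\label{B}
Let $\omega$ be a Dini gauge. The following are equivalent for $g\in\QS$:
\begin{enumerate}
\item $g$ is a $C^1$-diffeomorphism and $Du_g\in B^\omega$;
\item $g$ has a quasiconformal extension to $\D$ whose complex dilatation is in $\Bel^\omega$;
\item $\beta([g])\in B^\omega$.
\end{enumerate}
Moreover, $[g]\mapsto Du_g$, with $g$ normalized, is a real-analytic diffeomorphism of $T^\omega$ onto the whole of $B^\omega$. If a gauge $\omega$ is not Dini, then some $g$ satisfying {\rm(2)} is not $C^1$.
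\end{theorem}

A gauge is \emph{doubling} if $\omega(2t)\le C\omega(t)$. Then there is $s>0$ with $\omega(Lt)\le CL^s\omega(t)$ for $L\ge1$. Section \ref{s6} determines the role of this condition. Let $\QS^\omega=\{g\in\QS\mid[g]\in T^\omega\}$.

\begin{theorem}\label{C}
\begin{enumerate}
\item If $\omega$ is doubling, then $\Phi:\Bel^\omega\to B^\omega$ is a holomorphic split submersion. For any integer $n\ge2$ with $n>s$, the space $B^\omega$ consists of the $\varphi\in B(\D^*)$ for which
\begin{equation}\label{norm}
\sup_{1<|z|<2}\frac{(|z|-1)^n}{\omega(|z|-1)}\,|\varphi^{(n-2)}(z)|
\end{equation}
is finite, and \eqref{norm} is an equivalent norm.
\item $\QS^\omega$ is invariant under pre-composition with $\Mob(\Sc)$ if and only if $\omega$ is doubling.
\item For a Dini gauge, $\QS^\omega$ is a group if and only if $\omega$ is doubling. In this case, the base point change maps of $T^\omega$ are biholomorphic.
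\item There is a Dini gauge for which $\Phi:\Bel^\omega\to B^\omega$ has no local holomorphic section at any point.
\end{enumerate}
\end{theorem}

Thus the word ``split'' cannot be added to Theorem \ref{A}. For gauges that are not Dini, such as $1/\log(e/t)$, we obtain the description by Schwarzian derivatives, but we do not give a real-variable one.

In Section \ref{s7}, we return to powers. For $\alpha>0$ and an integer $n>\alpha$, the H\"older--Zygmund space $C^\alpha_*$ consists of the continuous periodic functions whose $n$-th differences with step $h$ are $O(h^\alpha)$. Let $\Diff_+^{1+\alpha}(\Sc)$ be the set of orientation-preserving $C^1$-diffeomorphisms with $u_g\in C_*^\alpha$. For non-integral $\alpha$, this is the usual class.

\begin{corollary}\label{D}
Let $\omega(t)=t^\alpha$ with any $\alpha>0$, and let $n\ge2$ be an integer with $n>\alpha$. Then $\QS^\omega=\Diff_+^{1+\alpha}(\Sc)$, and $g\in\QS$ belongs to this group if and only if $\varphi=\beta([g])$ satisfies $\varphi^{(n-2)}(z)=O((|z|-1)^{\alpha-n})$ as $|z|\to1$. The Bers projection is a holomorphic split submersion, the base point change maps are biholomorphic, and the topology of $T^\omega$ is that of convergence of $u_g$ in $C_*^\alpha$ for normalized $g$. However, $T^\omega$ is not a topological group.
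\end{corollary}

The last assertion corrects the final clause of \cite[Theorem 1.3]{M1}. It also answers negatively the question raised for $\alpha=1$ at the end of \cite[Section 3]{M4}. The same phenomenon is known for H\"older diffeomorphisms of $\R^d$ \cite{NR}.

We indicate the origin of our methods. Cutting a Beltrami coefficient into annuli comes from \cite[Lemma 4.3]{M1}. Here we cut at the level sets of $\omega$, measure each piece in the hyperbolic metric of its own disk, and reverse the process. Letting the dilatations on the two sides of the circle vary independently is Bers' simultaneous uniformization, used for this purpose in \cite{M4}. The extension in Lemma \ref{extension} joins Becker's formula \cite{Be} to an averaging of Beurling--Ahlfors type \cite{BA}. The example in Theorem \ref{C}(4) was suggested by Lusky's classification of weighted spaces of holomorphic functions \cite{Lu}.

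\section{The universal Teichm\"uller space and gauges}\label{s2}

In this section, we state the classical results that we use and represent $B^\omega$ as a space of series. We refer to Lehto \cite{Le} for the background.

For $0<r\le1$, let $\D_r=\{|z|<r\}$. Let $B_r$ be the Banach space of holomorphic functions on $\{|z|>r\}$ with finite hyperbolic norm
\[
\|\varphi\|_r=\sup_{|z|>r}\Bigl(\frac{|z|^2-r^2}{2r}\Bigr)^2|\varphi(z)|,
\]
and write $B(\D^*)=B_1$. For $r\le r'$, we have $B_r\subset B_{r'}$ and $\|\varphi\|_{r'}\le\|\varphi\|_r$. Let $\Bel(\D_r)$ be the open unit ball of $L^\infty(\D_r)$, whose elements we extend by zero. For $\mu\in\Bel(\D_r)$, the Bers projection $\Phi(\mu)\in B_r$ is the Schwarzian derivative on $\{|z|>r\}$ of a quasiconformal homeomorphism of the sphere with complex dilatation $\mu$. This is compatible with the above inclusions. The Bers embedding is the injection $\beta:T\to B_1$ with $\beta\circ\pi=\Phi$.

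\begin{proposition}[Ahlfors, Bers]\label{classical}
The map $\Phi:\Bel(\D_r)\to B_r$ is holomorphic and bounded by $3/2$. For $\kappa<1$, there are $\varepsilon,C>0$ depending only on $\kappa$ such that the following hold whenever $\|\mu\|_\infty,\|\nu\|_\infty\le\kappa$.
\begin{enumerate}
\item $\|\Phi(\mu)-\Phi(\nu)\|_r+\|d_\mu\Phi-d_\nu\Phi\|\le C\|\mu-\nu\|_\infty$.
\item There is a holomorphic map $s_\mu:\{\|\varphi\|_r<\varepsilon\}\to\Bel(\D_r)$ with
\[
\Phi(s_\mu(\varphi))=\Phi(\mu)+\varphi,\qquad\|s_\mu(\varphi)-\mu\|_\infty\le C\|\varphi\|_r .
\]
In particular, $\sigma_{\mu,r}=d_0s_\mu$ is a right inverse of $d_\mu\Phi$ of norm at most $C$.
\end{enumerate}
\end{proposition}

A dilation reduces this to $r=1$. Then (1) is Cauchy's estimate. The map in (2) is Ahlfors' extension by quasiconformal reflection \cite{Ah}, whose constants depend only on the maximal dilatation; see \cite[Section II.4]{Le} and \cite{EN}. The inequality in (2) follows from $s_\mu(0)=\mu$ by the Schwarz lemma.

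We also use two general facts. First, a locally bounded map between complex Banach spaces is holomorphic if its compositions with a norming family of linear functionals are holomorphic (cf.\ \cite[Lemma V.5.1]{Le}). Second, by the Lyusternik--Graves theorem \cite{DR}, a $C^1$-map $F$ between Banach spaces with everywhere surjective derivative is open. Moreover, for $v\in\ker d_uF$, there are points $u+sv+o(s)$ $(s\to0)$ in the fiber through $u$.

Replacing $\omega$ with a comparable gauge, we assume that $\omega=1$ on $[1/2,1]$, and we set $\omega(t)=1$ for $t>1$. For $k\ge1$, we define
\[
r_k=1-\inf\{t\mid\omega(t)>2^{-k}\},\qquad\tau_k=\log(1/r_k),
\]
and $r_0=0$. The sequence $r_k\in[1/2,1)$ is non-decreasing and tends to $1$. On the possibly empty annulus $E_k=\{r_{k-1}<|z|<r_k\}$, we have $2^{-k}<\omega(1-|z|)\le2^{1-k}$. Hence
\begin{equation}\label{levels}
\omega(1-|z|)\le\sum_{k\ge1}2^{-k}1_{\D_{r_k}}(z)\le2\omega(1-|z|)\qquad\text{a.e.}
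\end{equation}
In particular, $\omega$ is Dini if and only if $\sum2^{-k}\log(1/\tau_k)<\infty$.

\begin{definition}
Let $X$ be the Banach space of sequences $(\varphi_k)_{k\ge1}$ with $\varphi_k\in B_{r_k}$ and $\sup_k2^k\|\varphi_k\|_{r_k}<\infty$. We define $\Sigma:X\to B_1$ by $\Sigma(\varphi_k)=\sum\varphi_k$.
\end{definition}

\begin{lemma}\label{series}
There are bounded linear maps $P:L^\omega\to X$ and $Q:X\to L^\omega$ with $\Sigma P=d_0\Phi$ and $d_0\Phi\,Q=\Sigma$. Hence $\Sigma$ is a bounded surjection onto $B^\omega$.
\end{lemma}

\begin{proof}
Set $P\lambda=(d_0\Phi(\lambda1_{E_k}))_k$ and $Q(\varphi_k)=\sum\sigma_{0,r_k}\varphi_k$. These are bounded by Proposition \ref{classical} and \eqref{levels}.
\end{proof}

\section{The Bers embedding for an arbitrary gauge}\label{s3}

We prove Theorem \ref{A} by applying Proposition \ref{classical} to the disks $\D_{r_k}$ one after another. For $\mu\in\Bel^\omega$, we write $\mu_k=\mu1_{\D_{r_k}}$, so that $\mu_0=0$ and $\|\mu_k-\mu_{k-1}\|_\infty\le2^{1-k}\|\mu\|_\omega$.

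\begin{lemma}\label{lift}
The map $\widetilde\Phi(\mu)=(\Phi(\mu_k)-\Phi(\mu_{k-1}))_k$ is holomorphic from $\Bel^\omega$ to $X$, and $\Phi=\Sigma\circ\widetilde\Phi$.
\end{lemma}

\begin{proof}
Proposition \ref{classical}(1) for $r=r_k$ shows that $\widetilde\Phi$ is locally bounded, and each of its coordinates is holomorphic. The series telescopes, and $\Phi(\mu_k)\to\Phi(\mu)$ in $B_1$.
\end{proof}

\begin{lemma}\label{onto}
For every $\mu\in\Bel^\omega$, there is a bounded linear map $R_\mu:X\to L^\omega$ with $d_\mu\Phi\,R_\mu=\Sigma$.
\end{lemma}

\begin{proof}
Let $(\varphi_k)\in X$ have norm $M$. We set $\lambda_0=0$ and define $\lambda_k\in L^\infty(\D_{r_k})$ by
\[
\lambda_k=\lambda_{k-1}+\sigma_{\mu_k,r_k}\bigl(\varphi_k-(d_{\mu_k}\Phi-d_{\mu_{k-1}}\Phi)\lambda_{k-1}\bigr).
\]
Then $d_{\mu_k}\Phi(\lambda_k)=d_{\mu_{k-1}}\Phi(\lambda_{k-1})+\varphi_k$. By Proposition \ref{classical} for $r=r_k$,
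\[
\|\lambda_k-\lambda_{k-1}\|_\infty\le C2^{-k}(M+\|\lambda_{k-1}\|_\infty),
\]
where $C$ depends only on $\mu$. Thus $M+\|\lambda_k\|_\infty\le M\prod_j(1+C2^{-j})$, and so
$|\lambda_k-\lambda_{k-1}|\le C'M2^{-k}1_{\D_{r_k}}$. By \eqref{levels}, the uniform limit $\lambda$ of $\lambda_k$ satisfies $\|\lambda\|_\omega\le2C'M$. It depends linearly on $(\varphi_k)$, and $d_\mu\Phi(\lambda)=\lim d_{\mu_k}\Phi(\lambda_k)=\sum\varphi_k$.
\end{proof}

\begin{lemma}\label{image}
Every $\varphi\in\beta(T)\cap B^\omega$ belongs to $\Phi(\Bel^\omega)$.
\end{lemma}

\begin{proof}
We write $\varphi=\Phi(\nu)$ with $\|\nu\|_\infty<\kappa<1$, and $\varphi=\sum\varphi_k$ with $\|\varphi_k\|_{r_k}\le M2^{-k}$. Let $\psi_m=\sum_{k\le m}\varphi_k\in B_{r_m}$. For $k\le m$, the function $r_m^2\varphi_k(r_mz)$ has norm $\|\varphi_k\|_{r_m}\le M2^{-k}$ in $B_1$. For fixed $k$, it tends to $\varphi_k$ in $B_1$ as $m\to\infty$, because $\varphi_k$ is holomorphic across $\Sc$. Hence $r_m^2\psi_m(r_mz)\to\varphi$ in $B_1$. By Proposition \ref{classical}(2) at $\nu$ and a dilation, for large $m$ there is $\nu_m\in\Bel(\D_{r_m})$ with $\Phi(\nu_m)=\psi_m$, and $\|\nu_m\|_\infty\to\|\nu\|_\infty$.

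We fix $m$ with $M2^{-m}<\varepsilon$ and $\|\nu_m\|_\infty+CM2^{-m}\le\kappa$, and discard the other $\nu_k$. For $k>m$, we define $\nu_k=s_{\nu_{k-1}}(\varphi_k)$ inductively, using Proposition \ref{classical}(2) for $r=r_k$. Then
\[
\Phi(\nu_k)=\psi_k,\qquad|\nu_k-\nu_{k-1}|\le CM2^{-k}1_{\D_{r_k}}.
\]
The choice of $m$ keeps $\|\nu_k\|_\infty\le\kappa$, so the induction continues. The limit $\mu$ of $\nu_k$ lies in $\Bel^\omega$ by \eqref{levels}, and $\Phi(\mu)=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmata \ref{series} and \ref{lift}, $\Phi:\Bel^\omega\to B^\omega$ is holomorphic. Its derivative is surjective by Lemma \ref{onto}, so it is open. Its image is $\beta(T)\cap B^\omega$ by Lemma \ref{image}, and is connected because $\Bel^\omega$ is convex. Since $\pi$ is a quotient map, $\beta$ is a homeomorphism onto this image.
\end{proof}

\begin{corollary}\label{split}
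If $d_0\Phi:L^\omega\to B^\omega$ has a bounded linear right inverse, then $\Phi$ is a split submersion. Otherwise, $\Phi$ has no local holomorphic section.
\end{corollary}

\begin{proof}
If $R$ is a right inverse of $d_0\Phi$, then $R_\mu PR$ is one of $d_\mu\Phi$ for every $\mu$. A local holomorphic section gives a right inverse $R'$ of some $d_\mu\Phi$, and then $Q\,d_\mu\widetilde\Phi\,R'$ is one of $d_0\Phi$.
\end{proof}

\section{Means over intervals}\label{s4}

We now prepare the function spaces for logarithmic derivatives. We use the coordinate $z=e^{i\zeta}$, $\zeta=x+iy$, in which $\D_r$ corresponds to $\{y>\tau\}$ for $\tau=\log(1/r)$. ``Periodic'' always means $2\pi$-periodic.

For a continuous function $v$ on $\R$, let $v_I$ be its mean over an interval $I$. Let $\Delta_v(h)$ be the supremum of $|v_I-v_{I'}|$ over adjacent intervals of a common length at most $h$. For periodic $v$, we set $\|v\|_*=|\hat v(0)|+\sup_h\Delta_v(h)$. The second term is the Zygmund seminorm of a primitive of $v$, and the usual modulus of continuity of Zygmund functions gives
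\begin{equation}\label{mean}
|v_I|\le C\|v\|_*\log(4\pi/|I|)\qquad(|I|\le2\pi).
\end{equation}
For $0<\tau\le\log2$, let $H_\tau$ be the Banach space of periodic holomorphic functions on $\{|y|<\tau\}$ with finite norm
\[
\|v\|_{(\tau)}=\|v\|_*+\sup(\tau-|y|)|v'(\zeta)|.
\]
Since $|v'|\le\|v\|_{(\tau)}/\tau$ on $\R$, we have
\begin{equation}\label{Htau}
\sup_\R|v|\le C\|v\|_{(\tau)}\log(4\pi/\tau),\qquad\Delta_v(h)\le\|v\|_{(\tau)}\min(1,h/\tau).
\end{equation}

\begin{lemma}\label{bloch}
With $r=e^{-\tau}$ and absolute implied constants,
\[
\|v\|_{(\tau)}\asymp|\hat v(-1)|+|\hat v(0)|+|\hat v(1)|+\|Dv\|_r+\|D\bar v\|_r .
\]
\end{lemma}

\begin{proof}
We split $v=\hat v(0)+v_++v_-$ into positive and negative frequencies. The Bloch norm can be expressed by either the first or the second derivative. Thus the right side is comparable to
\[
|\hat v(0)|+\sup_{y>-\tau}(\tau+y)|v_+'|+\sup_{y<\tau}(\tau-y)|v_-'| .
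\]
By Zygmund's theorems \cite{Zy},
\[
\sup_h\Delta_v(h)\asymp\sup_{y>0}y|v_+'|+\sup_{y<0}|y||v_-'| .
\]
Hence the right side dominates the left. Conversely, let $\|v\|_{(\tau)}=1$. The last display bounds $(\tau+y)|v_+'|$ for $y\ge\tau/2$. For $-\tau<y\le-\tau/2$, we use $v_+'=v'-v_-'$ and the same display. For $|y|\le\tau/2$, we then use the maximum principle. The case of $v_-$ is symmetric.
\end{proof}

For any gauge, we set
\[
\eta(h)=\sum_k2^{-k}\min(1,h/\tau_k),\qquad W(h)=\sum_k2^{-k}\log\frac{4\pi}{\max(h,\tau_k)} .
\]
In the rest of this section, $\omega$ is Dini. Then $W$ is bounded on $(0,2\pi]$, and $\int_0^1\eta(h)\,dh/h<\infty$. As $\eta$ is increasing, it follows that
\begin{equation}\label{eta}
\eta^*(h):=\sum_{j\ge0}\eta(2^{-j}h)\to0\quad(h\to0),\qquad\eta(h)\log(4\pi/h)\le C .
\end{equation}

\begin{definition}
Let $\Lambda^\omega$ be the space of real periodic functions $u$ with $Du\in B^\omega$, normed by $|\hat u(0)|+|\hat u(1)|+\|Du\|_{B^\omega}$. Let $Y$ be the Banach space of sequences $(v_k)$ with $v_k\in H_{\tau_k}$ and $\sup_k2^k\|v_k\|_{(\tau_k)}<\infty$. Let $Y_\R$ consist of the sequences that are real on $\R$.
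\end{definition}

By \eqref{Htau}, the series $\sum v_k$ converges uniformly on $\R$. By Lemmata \ref{series} and \ref{bloch}, summation is a bounded surjection $Y_\R\to\Lambda^\omega$. Likewise, $D:\Lambda^\omega\to B^\omega$ is surjective, and its kernel is $\mathcal P=\operatorname{span}_\R\{1,\cos x,\sin x\}$.

Let $\mathcal A$ be the Banach space of continuous periodic functions with finite norm $\|w\|_{\mathcal A}=\sup|w|+\sup_h\Delta_w(h)/\eta(h)$. By \eqref{Htau}, the partial sums of $\sum v_k$ are bounded in $\mathcal A$ by a multiple of $\|(v_k)\|_Y$. Multiplier estimates like the one below are known \cite{KS}; we give a direct proof.

\begin{lemma}\label{product}
For continuous functions $v$ and $w$,
\begin{equation}\label{mart}
|(vw)_I-v_Iw_I|\le\sum_{j\ge1}\Delta_v(2^{-j}|I|)\,\Delta_w(2^{-j}|I|).
\end{equation}
If they are periodic, then $\|vw\|_{\mathcal A}\le C\|v\|_{\mathcal A}\|w\|_{\mathcal A}$ and $\|vw\|_*\le C\|v\|_*\|w\|_{\mathcal A}$. If $\psi$ is smooth with support in $[-1,1]$ and $\psi_b(x)=\psi(x/b)/b$, then
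\begin{equation}\label{kernel}
\Bigl|w*\psi_b(x)-w_{[x-b,x+b]}\int\psi\Bigr|\le C_\psi\,\Delta_w(b).
\end{equation}
\end{lemma}

\begin{proof}
For an interval $J$ with halves $J'$ and $J''$,
\[
\tfrac12(v_{J'}w_{J'}+v_{J''}w_{J''})-v_Jw_J=\tfrac14(v_{J'}-v_{J''})(w_{J'}-w_{J''}).
\]
Summing over the dyadic subintervals of $I$ with weights $|J|/|I|$ gives \eqref{mart}. Taking $v(t)=\psi_b(x-t)$, for which $\Delta_v(h)\le Ch/b^2$, gives \eqref{kernel}.

Let $I$ and $I'$ be adjacent of length $h\le2\pi$. Up to the errors in \eqref{mart}, the difference $(vw)_I-(vw)_{I'}$ equals $(v_I-v_{I'})w_I+v_{I'}(w_I-w_{I'})$. If $\|v\|_{\mathcal A}=\|w\|_{\mathcal A}=1$, this is $O(\eta(h))$, and the errors are $O(\eta(h)\eta^*(h))$. If $\|v\|_*=\|w\|_{\mathcal A}=1$, it is $O(1)$ by \eqref{mean} and \eqref{eta}, and the errors are $O(\eta^*(h))$. In both cases, the means of $vw$ over intervals of length in $[\pi,2\pi]$ are bounded. This takes care of longer intervals and of the mean over a period.
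\end{proof}

\section{Quasiconformal characterization of circle diffeomorphisms}\label{s5}

In this section, we prove Theorem \ref{B}. We construct real-analytic maps $\mathcal L:\Bel^\omega\to\Lambda^\omega$ and $\Theta:\Lambda^\omega\to B^\omega$ with $\Theta\circ\mathcal L=\Phi$.

For a periodic Beltrami coefficient $\nu$ on $\C$, let $G^\nu$ be the quasiconformal homeomorphism of $\C$ with this dilatation that fixes $0$ and $2\pi$. It commutes with translation by $2\pi$, and it depends holomorphically on $\nu$ at each point. For $I=[a,b]$, we set
\[
m_I(\nu)=\log\frac{G^\nu(b)-G^\nu(a)}{b-a}.
\]
If $\nu$ vanishes on $\{|y|<\tau\}$, we also set $U^\nu=\log(G^\nu)'$ there. The branches are chosen continuously in $\nu$ so as to vanish for $\nu=0$.

\begin{lemma}\label{distortion}
Let $\|\nu\|_\infty\le\kappa<1$, and let $\nu$ vanish on $\{|y|<\tau\}$, where $\tau\le1$. For adjacent intervals $I,I'$ of length $h\le2\pi$ and for $|y|<\tau$, the quantities
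\[
\frac{m_I-m_{I'}}{\min(1,h/\tau)},\qquad\frac{m_I}{\log(4\pi/\max(h,\tau))},\qquad(\tau-|y|)(U^\nu)'(\zeta)
\]
are bounded by $C(\kappa)$. Their derivatives in the direction of a periodic $\delta$ vanishing on the same strip are bounded by $C(\kappa)\|\delta\|_\infty$.
\end{lemma}

\begin{proof}
By Koebe's estimate, the third quantity is at most $4$. Next, Schottky's theorem says that a holomorphic function $\rho$ on $\D$ omitting $0$ and $1$ satisfies $|\log\rho(s)|\le C(\kappa)(1+|\log\rho(0)|)$ for $|s|\le\kappa$. We apply it, with $G=G^{s\nu/\kappa}$, to
\[
\frac{G(x+h)-G(x)}{G(x-h)-G(x)}\qquad\text{and}\qquad\frac{G(x+h)-G(x)}{G(x+4\pi)-G(x)} .
\]
This gives $|m_I-m_{I'}|\le C$ and $|m_I|\le C\log(4\pi/h)$, which suffices for $h\ge\tau/8$. For $h\le\tau/8$, the bound $|(U^\nu)'|\le4/\tau$ on $\R$ gives $m_I=U^\nu(x)+O(h/\tau)$ for every $x\in I$. Hence $m_I-m_{I'}=O(h/\tau)$. Also $m_I=m_J+O(1)$ for an interval $J\supset I$ of length $\tau/8$. The last assertion follows by Cauchy's estimate.
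\end{proof}

Let $\hat\omega(y)=\sum_k2^{-k}1_{\{|y|>\tau_k\}}$. Let $\mathcal B$ be the set of periodic Beltrami coefficients on $\C$ with $|\nu|\le\ell\hat\omega(y)$ for some $\ell$, the least $\ell$ being the norm. We write $\nu_k=\nu1_{\{|y|>\tau_k\}}$ and $\nu_0=0$. Applying Lemma \ref{distortion} to the increments $\nu_k-\nu_{k-1}$ and summing, we obtain, for every gauge,
\begin{equation}\label{sum}
|m_I(\nu)-m_{I'}(\nu)|\le C(\kappa)\,\ell\,\eta(h),\qquad|m_I(\nu)|\le C(\kappa)\,\ell\,W(h).
\end{equation}

\begin{proposition}\label{forward}
If $\omega$ is Dini, then $\nu\mapsto(U^{\nu_k}-U^{\nu_{k-1}})_k$ is a holomorphic map from $\mathcal B$ to $Y$.
\end{proposition}

\begin{proof}
It suffices to bound the map by a constant depending on $\kappa$ and $\ell$. Let $\lambda=\nu_{k-1}+s(\nu_k-\nu_{k-1})$ for $0\le s\le1$, and let a dot denote $d/ds$. We put $w=(G^\lambda)'$ and $v=\dot U^\lambda$. Since $w_I=e^{m_I}$ and $|\lambda|\le|\nu|$, \eqref{sum} gives $|w_I|^{\pm1}\le C$ and $\Delta_w(h)\le C\eta(h)$ for $|I|,h\le2\pi$.

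We have $(vw)_I=\dot w_I=w_I\dot m_I$. Hence, by \eqref{mart},
\[
|v_I-\dot m_I|\le C\eta^*(h)\Delta_v(h)\qquad(|I|\le h).
\]
Lemma \ref{distortion} gives $|\dot m_I-\dot m_{I'}|\le C2^{-k}$, and therefore
\[
\Delta_v(h)\le C2^{-k}+C\eta^*(h)\Delta_v(h).
\]
Here $\Delta_v(h)$ is finite. By \eqref{eta}, we can fix $h_0$, independent of $k$ and $s$, with $\Delta_v(h_0)\le C2^{-k}$. For $h_0/2\le|I|\le h_0$, we then get $|v_I|\le|\dot m_I|+C2^{-k}\le C2^{-k}$, and the same bound follows for all longer intervals. Thus $\|v\|_*\le C2^{-k}$. Together with the third estimate of Lemma \ref{distortion}, this gives $\|v\|_{(\tau_k)}\le C2^{-k}$. Integration over $s$ completes the proof.
\end{proof}

Let $\omega$ be Dini. For $\mu\in\Bel^\omega$, we pull $\mu$ back to $\{y>0\}$ by $e^{i\zeta}$ and extend it by $\nu(\bar\zeta)=\overline{\nu(\zeta)}$. By \eqref{levels}, this is the restriction of a bounded real-linear map, with values in $\mathcal B$. The map $G^\nu$ is the lift of the quasiconformal self-map of $\D$ with dilatation $\mu$ that fixes $0$ and $1$. On $\R$, we have $G^{\nu_k}\to G^\nu$, and $U^{\nu_k}$ converges uniformly by Proposition \ref{forward}. Hence $G^\nu|_\R$ is a $C^1$-diffeomorphism, and
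\[
\mathcal L(\mu)=\log(G^\nu|_\R)'
\]
defines a real-analytic map $\mathcal L:\Bel^\omega\to\Lambda^\omega$.

For a real continuous periodic function $u$, let $g_u$ be the diffeomorphism with lift $2\pi\int_0^xe^u/\int_0^{2\pi}e^u$, and let $\Theta(u)=\beta([g_u])$. Clearly $\Theta\circ\mathcal L=\Phi$. To study $\Theta$, we need an extension that is conformal on a prescribed strip.

\begin{lemma}\label{extension}
Let $\omega$ be Dini and $M\ge1$. Let $\mathcal U_\tau$ be the open convex set of $U\in H_\tau$ with
\[
\|U\|_{\mathcal A}<M,\qquad\sup_\R|\Im U|<1,\qquad\sup(\tau-|y|)|U'|<M\eta(\tau).
\]
There are $\tau_*,C>0$ with the following property. For $\tau\le\tau_*$ and $r=e^{-\tau}$, there is a holomorphic map $\Psi_\tau:\mathcal U_\tau\to B_r$ with Lipschitz constant $C$ such that $\Psi_\tau(U)=\Theta(U)$ whenever $U$ is real on $\R$.
\end{lemma}

\begin{proof}
All constants depend only on $M$ and $\omega$. Let $w=e^U$ and $G(\zeta)=\int_0^\zeta w$. By Lemma \ref{product}, $\|w\|_{\mathcal A}\le C$. On $\R$, we have $\Re w\ge e^{-M}/2$ and $\tau|w'|\le C\eta(\tau)$. We fix a smooth even function $\phi\ge0$ with support in $[-1,1]$ and integral $1$, and put $\chi(x)=x\phi(x)$. Then $\partial_b\phi_b=-(\chi_b)'$. We take a small $y_0>0$, to be fixed below, and $\tau_*=y_0/3$. With $\zeta^*=x+i(2\tau-y)$ and $b=y-2\tau$, we define
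\[
F(\zeta)=\begin{cases}
G(\zeta)&(0\le y\le\tau),\\
G(\zeta^*)+(\zeta-\zeta^*)w(\zeta^*)&(\tau<y\le2\tau),\\
G*\phi_b(x)+iy\,w*\phi_b(x)&(2\tau<y\le y_0),\\
F(x+iy_0)+i(y-y_0)&(y>y_0).
\end{cases}
\]
We require $M\eta(y_0)<1/4$. Then $w=O((\tau-y)^{-1/4})$ as $y\uparrow\tau$, so $F$ is continuous and locally in $W^{1,2}$. We set
\[
a_0=w*\phi_b,\qquad a_1=y\,w'*\phi_b,\qquad a_2=y\,w'*\chi_b,\qquad a_3=w*\chi_b .
\]
In the four regions, $\nu=F_{\bar\zeta}/F_\zeta$ equals, respectively,
\[
0,\qquad(\zeta-\zeta^*)U'(\zeta^*),\qquad\frac{ia_1+a_2-ia_3}{2a_0+ia_1-a_2+ia_3},\qquad\frac{a_0+ia_1-1}{a_0+ia_1+1}\bigg|_{y=y_0}.
\]

The $a_j$ are linear in $w$. For any periodic $C^1$-function $w$,
\begin{equation}\label{aj}
|a_j|\le C\bigl(\Delta_w(y)+\tau\sup_\R|w'|\bigr)\qquad(j=1,2,3).
\end{equation}
Indeed, if $b\ge\tau$, then $y\le3b$, and we apply \eqref{kernel} to the kernels $\phi'$, $\chi'$, and $\chi$, which have integral zero. If $b\le\tau$, then $y\le3\tau$, and we estimate directly by $w'$. For our $w$, this gives $|a_j|\le C\eta(y)$ for $j=1,2,3$, while $\Re a_0\ge e^{-M}/2$ and $|a_0|\le C$. In the second region, $|\nu|\le2M\eta(\tau)<1/2$. Thus we can fix $y_0$ so that $|\nu|\le\kappa<1$ everywhere and the denominators are bounded away from $0$.

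Next we differentiate in a direction $v$ with $\|v\|_{(\tau)}=1$. In the second region, $|\dot\nu|\le2$. We have $\dot w=vw$, so $\|\dot w\|_*\le C$ by Lemma \ref{product}. By \eqref{Htau} and \eqref{eta},
\[
\tau\sup_\R|\dot w'|\le C+C\eta(\tau)\log(4\pi/\tau)\le C .
\]
Hence $|\dot a_j|\le C$ for $j=1,2,3$ by \eqref{aj}. Moreover, $|\dot a_0|\le C\log(4\pi/y)$. This follows from \eqref{mean} and \eqref{kernel} if $b\ge\tau$, and from \eqref{Htau} if $b\le\tau$. In the third region, $\dot a_0$ enters $\dot\nu$ multiplied by the numerator, which is $O(\eta(y))$. In the fourth, $y=y_0$ is fixed. By \eqref{eta}, we conclude that $\|\dot\nu\|_\infty\le C$.

The coefficient $\nu$ is periodic and vanishes for $y<\tau$. It therefore descends to $\mu_U\in\Bel(\D_r)$, which is holomorphic and uniformly Lipschitz in $U$. We set $\Psi_\tau(U)=\Phi(\mu_U)$. This is uniformly Lipschitz by Proposition \ref{classical}(1).

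Finally, let $U$ be real on $\R$. We extend $F$ and $\nu$ by reflection. As $F$ solves the Beltrami equation for $\nu$, we have $F=E\circ G^\nu$ with $E$ entire. Both $F$ and $(G^\nu)^{-1}$ grow at most polynomially, so $E$ is a polynomial. Since $E(\zeta+2\pi)-E(\zeta)=G(2\pi)$ and $E(0)=0$, it is linear. Thus $G^\nu|_\R$ is the lift of $g_U$, and $\pi(\mu_U)=[g_U]$.
\end{proof}

\begin{proposition}\label{backward}
If $\omega$ is Dini, then $\Theta$ is a real-analytic map from $\Lambda^\omega$ to $B^\omega$.
\end{proposition}

\begin{proof}
We take a ball $\mathcal V\subset Y$ centered at a point of $Y_\R$, so small that $\sum\sup_\R|\Im v_k|<1$ on it. Let $U_k=\sum_{j\le k}v_j$. For $j\le k$ and $|y|<\tau_k$, we have
$(\tau_k-|y|)|v_j'|\le\|v_j\|_{(\tau_j)}\tau_k/\tau_j$, and $\sum_{j\le k}2^{-j}\tau_k/\tau_j\le\eta(\tau_k)$. Hence there is $M$ such that $U_{k-1},U_k\in\mathcal U_{\tau_k}$ for all $k$, throughout $\mathcal V$. We fix $m$ with $\tau_m\le\tau_*$. By Lemmata \ref{extension} and \ref{series},
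\[
\Psi_{\tau_m}(U_m)+\sum_{k>m}\bigl(\Psi_{\tau_k}(U_k)-\Psi_{\tau_k}(U_{k-1})\bigr)
\]
is the image under $\Sigma$ of a bounded holomorphic map $\mathcal V\to X$.

On $Y_\R$, this series equals $\lim\Theta(U_k)$. The limit is $\Theta(u)$ for $u=\sum v_k$: the derivative of $g_{U_k}\circ g_u^{-1}$ tends uniformly to $1$, so $[g_{U_k}]\to[g_u]$ in $T$. Thus $(v_k)\mapsto\Theta(\sum v_k)$ is real-analytic from $Y_\R$ to $B^\omega$. Its Taylor coefficients vanish when one argument lies in the kernel of the bounded surjection $Y_\R\to\Lambda^\omega$. Hence its Taylor series descend to $\Lambda^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\omega$ be Dini. Conditions (2) and (3) are equivalent by Theorem \ref{A}, and (1) implies (3) by Proposition \ref{backward}. Under (2), we may change the extension on a compact subset of $\D$ so that it fixes $0$. If $\mu$ is the new dilatation, then $u_g=\mathcal L(\mu)$, which gives (1).

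In particular, every $u\in\Lambda^\omega$ differs by a constant from some $\mathcal L(\mu)$. As $\Theta$ ignores constants and $\Theta\circ\mathcal L=\Phi$, the derivative $d_u\Theta$ is surjective. We claim that, with $g=g_u$,
\begin{equation}\label{ker}
\ker d_u\Theta=\{p\circ\widetilde g\mid p\in\mathcal P\}.
\end{equation}
The fiber of $\Theta$ through $u$ consists of the functions $u+c+\log|\gamma_a'|\circ g$, where $c\in\R$, $a\in\D$, and $\gamma_a(z)=(z-a)/(1-\bar az)$. On $\Sc$, the function $\log|\gamma_a'|$ equals $2\Re(\bar az)+O(|a|^2)$ and has oscillation at least $4|a|$. So along a family $u+sv+o(s)$ in the fiber, $a$ and $c$ are $O(s)$, and $v$ lies in the right side of \eqref{ker}. The Lyusternik--Graves theorem now gives one inclusion.

For the other, let $f$ be an extension of $g$ with $f(0)=0$ and dilatation $\mu\in\Bel^\omega$. Let $\xi$ be a smooth function with compact support in $\D$ and $\xi(0)=1$. For small $a$, the dilatation $\mu_a$ of $f+a\,\xi\circ f$ is analytic in $a$ and differs from $\mu$ only on a fixed compact set. Hence $\mathcal L(\mu_a)=\mathcal L(\mu)+\log|\gamma_a'|\circ g$ is differentiable in $a$ as a map into $\Lambda^\omega$. Differentiating at $a=0$ proves \eqref{ker}.

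Let $I_1=[0,\pi/2]$, $I_2=[\pi/2,\pi]$, and $I_3=[\pi,2\pi]$. The functions $u_g$ for normalized $g\in\QS^\omega$ form the set
\[
\mathcal N=\Bigl\{u\in\Lambda^\omega\Bigm|\int_{I_j}e^u=|I_j|\quad(j=1,2,3)\Bigr\}.
\]
For fixed $v$, consider the map $p\mapsto(\int_{I_j}e^{v+p})_j$ from $\mathcal P$ to $(0,\infty)^3$. It is a local diffeomorphism, because a nonzero element of $\mathcal P$ cannot vanish in the interiors of all three $I_j$. It is proper: if $p=c+R\cos(x-x_0)$ with $R\to\infty$, then the smallest integral is negligible compared with the largest, and if $R$ stays bounded, the integrals are comparable to $e^c$. Hence it is a diffeomorphism. By the implicit function theorem, $\mathcal N$ is a real-analytic submanifold of codimension $3$, and $D:\mathcal N\to B^\omega$ is a real-analytic diffeomorphism.

The tangent space of $\mathcal N$ at $u$ is defined by $\int_{I_j}ve^u=0$. By the same count of zeros, it is complementary to \eqref{ker}. Therefore the bijection $\Theta:\mathcal N\to\beta(T^\omega)$ is also a real-analytic diffeomorphism. This proves the second assertion.

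Now suppose that $\omega$ is not Dini, so that $W(h)\to\infty$ as $h\to0$. We take
\[
\nu(\zeta)=-\hat\omega(y)\,\frac{\sin^2(\zeta/2)}{|\sin(\zeta/2)|^2},\qquad m(s)=m_{[0,h]}(s\nu).
\]
The derivative of $G^{s\nu}$ at $s=0$ is the periodic solution of $\bar\partial V=\nu$ with $V(0)=0$ and growth $o(|\zeta|^2)$. It is given by the cotangent kernel, and so
\[
m'(0)=-\frac{\sin(h/2)}{2\pi h}\int_{|x|<\pi}\frac{\nu(\zeta)\,dA(\zeta)}{\sin(\zeta/2)\sin((\zeta-h)/2)} .
\]
The part $|\zeta|\le2h$ of the integral is $O(1)$. On the rest, replacing $\zeta-h$ with $\zeta$ costs $O(1)$. Hence
\[
m'(0)\ge c\int_{2h}^1\hat\omega(y)\frac{dy}y-C\ge cW(h)-C' .
\]
By \eqref{sum}, $|m(s)|\le CW(h)$ for complex $|s|\le1/2$. Therefore $m(s)\ge(cs-Cs^2)W(h)-C'$ for $0<s\le1/4$. For a small fixed $s>0$, this tends to $\infty$ as $h\to0$. The coefficient $s\nu$ is symmetric and is the pull-back of an element of $\Bel^\omega$. The corresponding element of $\QS^\omega$ is not differentiable at $1$.
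\end{proof}

\section{Doubling gauges}\label{s6}

We prove the four parts of Theorem \ref{C} in order. By \eqref{d0},
\begin{equation}\label{moments}
d_0\Phi(\lambda)(z)=-\frac6\pi\sum_{m\ge0}\binom{m+3}3z^{-m-4}\int_\D\lambda(\zeta)\zeta^m\,dA .
\end{equation}
Thus $d_0\Phi(\lambda)$ carries the same information as the moments $\int\lambda\zeta^m\,dA$.

\begin{proof}[Proof of Theorem \ref{C}{\rm(1)}]
Let $\varphi=d_0\Phi(\lambda)$ and $d=|z|-1<1$. Since $1-|\zeta|\le|\zeta-z|$ and $n>s$, differentiating \eqref{d0} gives
\[
|\varphi^{(n-2)}(z)|\le C\|\lambda\|_\omega\int_d^\infty\frac{\omega(t)}{t^{n+1}}\,dt\le C\|\lambda\|_\omega\frac{\omega(d)}{d^n}.
\]
Conversely, suppose that \eqref{norm} is finite for $\varphi\in B_1$. We set
\[
R\varphi(\zeta)=\frac{(-1)^{n+1}}{n!}(1-|\zeta|^2)^n\,\bar\zeta^{-n-2}\varphi^{(n-2)}(1/\bar\zeta),
\]
which is the Ahlfors--Weill formula when $n=2$. By the doubling condition, and by the maximum principle for $|\zeta|\le1/2$, the norm $\|R\varphi\|_\omega$ is bounded by a multiple of \eqref{norm}. If $\varphi=\sum c_mz^{-m-4}$, then
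\[
R\varphi=-(1-|\zeta|^2)^n\sum_m\frac{(m+n+1)!}{n!\,(m+3)!}\,c_m\bar\zeta^m .
\]
As $\int_\D(1-|\zeta|^2)^n|\zeta|^{2m}dA=\pi\,m!\,n!/(m+n+1)!$, \eqref{moments} shows that $d_0\Phi(R\varphi)=\varphi$. This proves the description of $B^\omega$, and Corollary \ref{split} gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(2)}]
A M\"obius transformation $\gamma$ of $\D$ acts by pull-back $\gamma^*$ on Beltrami coefficients and quadratic differentials. This action commutes with $\Phi$ and $d_0\Phi$. If $\omega$ is doubling, it preserves $L^\omega$, and hence $\QS^\omega$ is invariant.

Conversely, suppose that $\QS^\omega$ is invariant, and take $\gamma$ with $|\gamma'(1)|>4$. By Theorem \ref{A}, $\gamma^*$ maps a neighborhood of $0$ in $B^\omega$ into $B^\omega$. By linearity and the closed graph theorem, it is bounded on $B^\omega$. So, if $\|\lambda\|_\omega\le1$, then $\gamma^*\lambda$ has the same moments as some $\lambda'$ with $\|\lambda'\|_\omega\le C$. Choosing $\gamma^*\lambda=\omega(1-|\gamma(z)|)(\bar z/|z|)^m$, we get
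\[
\int_\D\omega(1-|\gamma(z)|)|z|^m\,dA\le C\int_\D\omega(1-|z|)|z|^m\,dA\qquad(m\ge0).
\]
Let $M(p)=\int_0^\infty\omega(t)e^{-pt}dt$. The right side is at most $CM(m)$. Near $z=1$, we have $1-|\gamma(z)|\ge4(1-|z|)$. Hence, for some $\delta>0$ and all large $m$, the left side is at least
\[
c\int_0^\delta\omega(4t)e^{-2mt}dt\ge c'M(m/2).
\]
As $M$ is decreasing, it follows that $M(p)\le C_1M(2p)$ for all large $p$.

We finish by a standard Tauberian argument (cf.\ \cite[Section 2.10]{BGT}). Fix $L\ge1$ with $C_1e^{-L}\le1/2$. Splitting the integral at $L/p$ gives
\[
M(2p)\le\frac{\omega(L/p)}{2p}+e^{-L}M(p),
\]
and so $pM(2p)\le\omega(L/p)$. On the other hand, $\omega(1/q)\le eqM(q)$ for all $q>0$. Taking $q=p/(2L)$, we obtain $\omega(2L/p)\le CpM(2p)\le C\omega(L/p)$ for large $p$. Thus $\omega$ is doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(3)}]
The set $\QS^\omega$ contains $\Mob(\Sc)$. If it is a group, then $\omega$ is doubling by (2).

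Conversely, let $\omega$ be Dini and doubling. Let $f$ be a quasiconformal self-map of $\D$ with dilatation $\nu\in\Bel^\omega$. By quasisymmetry, $1-|f(z)|$ is comparable to the diameter of the image of the arc with center $z/|z|$ and length $1-|z|$. By Theorem \ref{B}, $f|_\Sc$ is bi-Lipschitz. Hence $1-|f(z)|\asymp1-|z|$, and so $\omega(1-|f(z)|)\asymp\omega(1-|z|)$. If $f_1$ has dilatation $\mu$, the dilatation of $f_1\circ f^{-1}$ at $f(z)$ is
\[
\frac{\mu(z)-\nu(z)}{1-\overline{\nu(z)}\mu(z)}\cdot\frac{\partial f(z)}{\overline{\partial f(z)}} .
\]
This defines a locally bounded, hence holomorphic, self-map of $\Bel^\omega$. In particular, $\QS^\omega$ is a group. By the local holomorphic sections from (1), the induced base point change map of $T^\omega$ is holomorphic. Its inverse is a map of the same kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(4)}]
We construct a step function with $\omega=\epsilon_k$ on $(\delta_{k+1},\delta_k]$, starting from $\epsilon_0=\delta_0=1$ and $\delta_1=1/2$. At stage $k\ge1$, let $\rho=1-\delta_k$, and write
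\[
M_n=2\pi\int_0^1\omega(1-r)r^{n+1}dr=M_n'+M_n'',
\]
where $M_n'$ is the integral over $(0,\rho)$. The numbers $M_n'$ are already determined. We choose an integer $q$ with $\rho^q\le2^{-k}$. For an integer $N\ge k^2q$, we put
\[
\epsilon_k=(N+2)M_N'/(2\pi)\le\rho^{N+2},\qquad\delta_{k+1}=1/(kN).
\]
We take $N$ so large that $\epsilon_k\le\epsilon_{k-1}/2$, $\delta_{k+1}\le\delta_k/2$, $\rho^{N/2}\le2^{-k}$, and $\epsilon_k\log(kN)\le2^{-k}$. The resulting gauge is Dini. Let $n_j=N+jq$, and note that $M'_{n+q}\le\rho^qM'_n$. For each fixed integer $j$, as $k\to\infty$,
\begin{equation}\label{ratios}
\frac{M''_{n_j}}{M'_N}\to1,\qquad\frac{M'_{n_j}}{M'_N}\to\begin{cases}0&(j>0),\\\infty&(j<0).\end{cases}
\end{equation}

By Corollary \ref{split}, it suffices to show that $d_0\Phi$ has no bounded linear right inverse. Suppose that it has one. Then there are $\lambda_n\in L^\omega$ with $\int\lambda_n\zeta^m\,dA=\delta_{nm}$ such that $\|\sum y_n\lambda_n\|_\omega\le C\|\lambda\|_\omega$ whenever $\lambda$ has finitely many nonzero moments $y_n$. Rotating $\lambda$ multiplies $y_n$ by $e^{int}$. Hence, for almost every $(r,\theta)$ and all $t$,
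\[
\Bigl|\sum y_ne^{int}\lambda_n(re^{i\theta})\Bigr|\le C\|\lambda\|_\omega\,\omega(1-r).
\]
Let $a_n(r)$ be the mean of $e^{in\theta}\lambda_n(re^{i\theta})$ over $\theta$. Setting $t=\theta$ and averaging, we obtain
\begin{equation}\label{avg}
\Bigl|\sum y_na_n(r)\Bigr|\le C\|\lambda\|_\omega\,\omega(1-r),\qquad2\pi\int_0^1a_n(r)r^{n+1}dr=1 .
\end{equation}
The choice $\lambda=\omega(1-r)e^{-in\theta}$ gives $|a_n(r)|\le C\omega(1-r)/M_n$.

Now we fix $J$ and take
\[
\lambda=\omega(1-r)1_{\{r>\rho\}}\sum_{0<|j|\le J}j^{-1}e^{-in_j\theta}.
\]
Its norm is bounded by an absolute constant, since the partial sums of $\sum j^{-1}\sin j\theta$ are. We multiply \eqref{avg} by $2\pi r^{N+1}/M_N''$ and integrate over $(\rho,1)$ to get
\[
\Bigl|\sum_{0<|j|\le J}\frac{M''_{n_j}}{M''_N}\,\frac{c_j}j\Bigr|\le C,\qquad c_j=2\pi\int_\rho^1a_{n_j}(r)r^{N+1}dr .
\]
For $j<0$, we have $|c_j|\le CM_N''/M_{n_j}$. For $j>0$, the second relation in \eqref{avg} gives $|1-c_j|\le C(M'_{n_j}+M''_N-M''_{n_j})/M_{n_j}$. By \eqref{ratios}, both bounds tend to $0$ as $k\to\infty$. Hence $\sum_{j=1}^J1/j\le C$ for every $J$, a contradiction.
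\end{proof}

\section{Circle diffeomorphisms of higher regularity}\label{s7}

We finally specialize to $\omega(t)=t^\alpha$, which is Dini and doubling with $s=\alpha$.

\begin{proof}[Proof of Corollary \ref{D}]
By the theorems of Hardy--Littlewood and Zygmund \cite[Chapter 5]{Du}, a real function $u$ lies in $C_*^\alpha$ if and only if the $n$-th derivative of $\sum_{m\ge1}\hat u(-m)z^{-m}$ is $O((|z|-1)^{\alpha-n})$. By Theorem \ref{C}(1), this says that $\Lambda^\omega=C_*^\alpha$, and the norms are equivalent. The proof of Theorem \ref{B} identifies $T^\omega$ with $\mathcal N\subset\Lambda^\omega$. All assertions but the last now follow from Theorems \ref{B} and \ref{C}.

Let $x_0=3\pi/2$. We take a normalized diffeomorphism $h$ such that $u_h(x)=(x-x_0)_+^\alpha$ near $x_0$ and $u_h$ is smooth elsewhere. Then $h\in\Diff_+^{1+\alpha}(\Sc)$. Let $\xi$ be a smooth function with support in $(\pi,2\pi)$ and equal to $1$ near $x_0$, extended periodically. For small $t>0$, let $g_t$ have the lift $x+t\xi(x)$. These maps are normalized and tend to the identity in $T^\omega$ as $t\to0$. Near $x_0$,
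\[
u_{h\circ g_t}(x)-u_h(x)=(x-x_0+t)_+^\alpha-(x-x_0)_+^\alpha .
\]
This function vanishes at $x_0-nt,\dots,x_0-t$ and equals $t^\alpha$ at $x_0$. Its $n$-th difference at these points is therefore $t^\alpha$, and its norm in $C_*^\alpha$ stays bounded away from $0$. Thus $h\circ g_t$ does not tend to $h$, and left translation by $h$ is discontinuous.
\end{proof}

\begin{remark}
The example also applies to \cite[Proposition 5.2]{M1}. In the proof given there, the factor $(\widetilde h'\circ\widetilde g_n)/\widetilde h'$ is replaced with $1$ in a H\"older difference quotient. This factor tends to $1$ uniformly, but in general not in the H\"older norm. We have not used that proposition.
\end{remark}

\end{document}
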